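# Incircular nets from a closed chain of incircles

Claude

*Autonomous unpublished manuscript*

**Abstract**

A convex quadrilateral cut by two families of lines is an incircular net (IC-net) if all its cells have incircles. We prove that one closed chain of circumscribed cells, of arbitrary shape and reaching all four sides, forces every other cell to be circumscribed. In particular, the main theorem of Akopyan and Bobenko on IC-nets holds for an $M\times N$ grid when incircles are assumed only in the $2M+2N-4$ boundary cells. For checkerboard IC-nets we prove that the $2M+2N-8$ black cells of the two outer layers suffice. In both cases none of these cells can be omitted. The two theorems also hold on the sphere and in the hyperbolic plane, and the first holds in every normed plane.

## 1 Introduction

Grids of straight lines in which every cell has an incircle go back to Böhm [5]. The main theorem of Akopyan and Bobenko [1, Theorem 2.1] describes their geometry. Among other things, the lines of such an IC-net touch a conic, the vertices along its diagonals lie on confocal conics, and every square block of cells is circumscribed. The same paper introduces checkerboard IC-nets, in which only the black cells are required to have incircles.

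In this article we ask how many of the circles have to be assumed. The incidence theorems of [1] give a first answer. In a $3\times3$ block, the incircle of a corner cell follows from the other eight [1, Theorem 2.9]. In a $5\times5$ checkerboard block with black corners, it follows from the other twelve [1, Theorem 3.3]. These theorems enlarge an existing piece of a net. They do not apply to a thin ring of circles around a region about which nothing is known.

In Section 2 we show that an arbitrary closed chain of circumscribed cells makes its whole bounding rectangle an IC-net. No genericity or closeness to a known net is assumed. The $3\times3$ incidence theorem is the case of one particular chain of eight cells. The proof writes a sum of boundary terms as a sum of squares, with coefficients that are positive because of the order of the lines.

In Section 3 we prove a boundary theorem for checkerboard IC-nets by a different argument, in Laguerre geometry. Here we treat rectangular frames only, and leave chains of arbitrary shape open. Section 4 deals with other geometries.

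The closest later works are by Bobenko, Schief and Techter [4] and by Bobenko, Lutz, Pottmann and Techter [3]. The first describes checkerboard IC-nets by pencils of quadrics, simplifies the proof of the incidence theorem and parametrizes the nets by elliptic functions. The second extends this theory to all space forms. We use their model in Section 3. A projective generalization of IC-nets appears in [2], and dissections into circumscribed cells are constructed in [6]. To our knowledge, the characterizations by boundary cells given here are new.

Three ideas from elsewhere enter Section 2. The linear equations we use are of the type that defines Kalai's hyperconnectivity [8]. Proving rigidity through a definite quadratic form on a simplicial decomposition is the approach of Izmestiev and Schlenker [7] to polyhedra. Our four-point identity is a variant of Rippa's formula [9] for the change of the Dirichlet energy under an edge flip.

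## 2 Cycles of incircles

### 2.1 Main theorem

**Definition 2.1.** An $M\times N$ *grid* is a convex quadrilateral $K$ cut by $M-1$ disjoint segments joining interior points of its bottom and top sides, and by $N-1$ disjoint segments joining interior points of its left and right sides.

We use the following notation:

- $\ell_0,\dots,\ell_M$ are the lines of the first family from left to right, and $m_0,\dots,m_N$ are those of the second family from bottom to top, the sides of $K$ included;
- *column* $i$ lies between $\ell_i$ and $\ell_{i+1}$, and *row* $j$ lies between $m_j$ and $m_{j+1}$;
- $\square_{i,j}$ is the *cell* in column $i$ and row $j$.

A grid is an *IC-net* if all its cells are circumscribed.

**Definition 2.2.** A *cycle* is a cyclic sequence of at least four distinct cells in which consecutive cells share a side. It is *spanning* if it meets every row and every column.

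**Theorem 2.1.** *A grid that contains a spanning cycle of circumscribed cells is an IC-net.*

Passing to a subgrid, we see that any cycle of circumscribed cells makes the smallest rectangle of cells containing it an IC-net. Together with [1, Theorem 2.1] this gives the following.

**Corollary 2.2.** *Suppose that the boundary cells of a grid, or the cells of any other spanning cycle, are circumscribed. Then all conclusions of [1, Theorem 2.1] hold. In particular:*

*(i) the lines of the grid are tangent to one conic, which may be degenerate;*

*(ii) the vertices $\ell_i\cap m_j$ with $i+j$ fixed, or with $i-j$ fixed, lie on a conic confocal with it;*

*(iii) every $c\times c$ block of cells is circumscribed.*

A spanning cycle has at least $2M+2N-4$ cells. For the cycles of this length, which include the boundary, the hypothesis has no redundancy.

**Proposition 2.3.** *Let $\gamma$ be a spanning cycle with $2M+2N-4$ cells. For each cell of $\gamma$ there is a grid in which this cell has no incircle, while all other cells of $\gamma$ have one. Near the square grid, IC-nets form a submanifold of codimension $2M+2N-4$ in the space of grids.*

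The proofs are given in Sections 2.4 and 2.5, after some preparation.

### 2.2 The incircle condition

We regard the plane as an affine plane in $\mathbb R^3$, and lines as linear forms. The form $\ell_i$ is the signed distance to the line $\ell_i$, positive on its right. The form $m_j$ is the signed distance to $m_j$, positive above it.

Choose linear coordinates in which the cone over $K$ is the cone over the square $\{(x,y,1):0\le x,y\le1\}$. Points are taken up to a positive factor. We write $\langle\cdot,\cdot\rangle$, $\times$ and $[\cdot,\cdot,\cdot]$ for the standard pairing, cross product and determinant in these coordinates. Put
$$s_i=\ell_i+\ell_{i+1},\qquad t_j=m_j+m_{j+1},\qquad p_i=\ell_i\times\ell_{i+1},\qquad q_j=m_{j+1}\times m_j .$$
Inside $K$, the bisector $s_i$ runs strictly between $\ell_i$ and $\ell_{i+1}$, and $t_j$ runs strictly between $m_j$ and $m_{j+1}$. We call the forms $\ell_i,s_i$ *vertical* and the forms $m_j,t_j$ *horizontal*.

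Let $g,g'$ be vertical with $g$ to the left of $g'$, and let $h,h'$ be horizontal with $h$ below $h'$. Then
$$[g,g',h]>0,\qquad [g,h,h']<0. \tag{1}$$
Indeed, up to positive factors $g=(1,k,*)$ and $h=(k',1,*)$ with $|k|,|k'|<1$. So $g\times h$ is a positive multiple of the point $g\cap h$ of the square, where $g'$ and $h'$ are negative.

The bisectors $s_i$ and $t_j$ meet at a point $o_{i,j}$ inside $\square_{i,j}$. The cell is circumscribed exactly when $\ell_i(o_{i,j})=m_j(o_{i,j})$. Since $o_{i,j}$ is proportional to $s_i\times t_j$, this condition reads
$$A_{i,j}=B_{i,j},\qquad\text{where } A_{i,j}=\langle p_i,t_j\rangle,\quad B_{i,j}=\langle q_j,s_i\rangle. \tag{2}$$
Both numbers are positive by (1). Directly from the definitions we also have
$$\langle p_{i-1},s_i\rangle=\langle p_i,s_{i-1}\rangle,\qquad \langle q_{j-1},t_j\rangle=\langle q_j,t_{j-1}\rangle. \tag{3}$$

### 2.3 Convexity of the two families

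Identify $\square_{i,j}$ with $(i,j)\in\mathbb Z^2$. A spanning cycle $\gamma$ becomes a simple closed lattice polygon. Let $T$ be the set of unit squares it encloses, each labelled by its upper right corner. The set $T$ is connected through sides. Every $i\in\{1,\dots,M-1\}$ and every $j\in\{1,\dots,N-1\}$ occurs in one of its labels. Consequently:

$(*)$ if $a_i=b_j$ for all $(i,j)\in T$, then all the numbers $a_i$ and $b_j$ are equal.

For a function $\phi$ on the cells put $\Delta\phi_{i,j}=\phi_{i,j}-\phi_{i-1,j}-\phi_{i,j-1}+\phi_{i-1,j-1}$. If $\phi$ vanishes on $\gamma$, the sum of $\Delta\phi$ over any maximal vertical or horizontal run of squares of $T$ telescopes to zero. Hence, for any numbers $a_i,b_j$,
$$\sum_{(i,j)\in T}(a_i-b_j)\,\Delta\phi_{i,j}=0. \tag{4}$$

**Lemma 2.4.** *Put $W_i=[\ell_{i-1},\ell_i,\ell_{i+1}]$ and $V_j=[m_{j-1},m_j,m_{j+1}]$. If the cells of $\gamma$ are circumscribed, then the numbers $-W_i$ and $V_j$ are all positive, all negative, or all zero.*

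*Proof.* We have $p_{i-1}\times p_i=W_i\ell_i$ and $q_{j-1}\times q_j=V_jm_j$. The Binet–Cauchy identity gives
$$A_{i,j}A_{i-1,j-1}-A_{i-1,j}A_{i,j-1}=W_i\,[\ell_i,t_{j-1},t_j],$$
$$B_{i,j}B_{i-1,j-1}-B_{i-1,j}B_{i,j-1}=V_j\,[s_{i-1},s_i,m_j].$$
By (1), $\Delta(\log A)_{i,j}$ has sign $a_i=\operatorname{sgn}(-W_i)$, and $\Delta(\log B)_{i,j}$ has sign $b_j=\operatorname{sgn}V_j$.

Apply (4) to $\phi=\log A-\log B$, which vanishes on $\gamma$ by (2). Every term with $a_i\ne b_j$ is positive, so there are no such terms. The claim follows from $(*)$. □

A *strip* is a column or a row. Let $O=(0,0,1)$ be the lower left corner; all $s_i$ and $t_j$ are negative there. To each strip $a$ we assign two vectors
$$\sigma_a=(\alpha_a,\beta_a,-1),\qquad \pi_a=(u_a,v_a,w_a).$$
For column $i$ they are $s_i$ and $p_i$, both divided by $-s_i(O)$. For row $j$ they are $t_j$ and $q_j$, both divided by $-t_j(O)$.

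**Lemma 2.5.** *Suppose that $W_i\le0\le V_j$ for all $i,j$. Label columns $i-1,i$ and rows $j-1,j$ by $1,2,3,4$, in this order. Then*
$$\alpha_1>\alpha_2>\alpha_3\ge\alpha_4,\qquad \beta_3>\beta_4>\beta_1\ge\beta_2. \tag{5}$$

*Proof.* Evaluation at the corners $(1,0,1)$ and $(0,1,1)$ shows that $\alpha>1>\beta$ for columns and $\alpha<1<\beta$ for rows.

Rescale $\ell_1,\dots,\ell_M$ to the form $(\alpha,\beta,-1)$, obtaining points $\hat\ell_1,\dots,\hat\ell_M$ of the $(\alpha,\beta)$-plane. Consider the polygonal path that comes from $\alpha=+\infty$ along a horizontal ray to $\hat\ell_1$ and then visits $\hat\ell_2,\dots,\hat\ell_M$. As $\ell_0$ is a positive multiple of $(1,0,0)$, the points $(\alpha_a,\beta_a)$ of the columns lie on this path in their natural order.

Along the path $\alpha$ strictly decreases, because $1/\alpha$ is the intercept on the bottom side. The inequalities $W_i\le0$ say that the path never turns right. It starts in the direction $(-1,0)$, so $\beta$ never increases. Thus $\alpha_1>\alpha_2$ and $\beta_1\ge\beta_2$.

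Exchanging $x$ and $y$ reverses the sign of determinants, so the same argument gives $\beta_3>\beta_4$ and $\alpha_3\ge\alpha_4$. □

### 2.4 Proof of Theorem 2.1

For functions $\xi,\eta$ on an ordered triple $(a,b,c)$ write
$$\{\xi,\eta\}=\det\begin{pmatrix}1&\xi_a&\eta_a\\1&\xi_b&\eta_b\\1&\xi_c&\eta_c\end{pmatrix}.$$
For functions on $\{1,2,3,4\}$, a subscript $k$ refers to the increasing triple that omits $k$. The next identity is proved in the Appendix.

**Lemma 2.6** (four-point identity)**.** *Suppose that the four numbers $\lambda_k=(-1)^k\{\alpha,\beta\}_k$ are nonzero, and put $\lambda(\phi)=\sum_k\lambda_k\phi_k$. Then $\lambda(\phi)=0$ if and only if $\phi$ is an affine function of $(\alpha,\beta)$. For $\xi=\alpha$ or $\xi=\beta$, and for any $\phi$,*
$$\sum_{k=1}^4\frac{\{\phi,\xi\}_k^2}{\lambda_k}=-\frac{\lambda(\xi^2)\,\lambda(\phi)^2}{\lambda_1\lambda_2\lambda_3\lambda_4}. \tag{6}$$

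Let the cells of the spanning cycle $\gamma$ be circumscribed. Exchanging left and right reverses the signs of all $W_i$ and $V_j$. By Lemma 2.4 we may therefore assume $W_i\le0\le V_j$, so that (5) holds.

For strips $a,b$ put
$$F(a,b)=\langle\pi_a,\sigma_b\rangle-\langle\pi_b,\sigma_a\rangle .$$
By (3), $F$ vanishes for adjacent columns and for adjacent rows. By (2), it vanishes for a column and a row exactly when their common cell is circumscribed. For any three strips, expansion gives
$$F(a,b)+F(b,c)+F(c,a)=\{u,\alpha\}+\{v,\beta\}. \tag{7}$$

A lattice edge, that is, a pair of adjacent cells, determines a triple of strips: two columns and a row, or a column and two rows. Order the triple with columns first and indices increasing. On it $\{\alpha,\beta\}=-[\sigma_a,\sigma_b,\sigma_c]\neq0$ by (1), so we can assign to the edge the number
$$E=\frac{\{u,\alpha\}^2-\{v,\beta\}^2}{\{\alpha,\beta\}}.$$
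By (7), $E=0$ on every edge of $\gamma$.

Take a square $(i,j)\in T$ and label its four strips as in Lemma 2.5. The triples omitting $1,2,3,4$ correspond to its right, left, top and bottom sides. By (6),
$$E_{\rm left}-E_{\rm right}+E_{\rm bottom}-E_{\rm top}
=\frac{-\lambda(\alpha^2)\,\lambda(u)^2+\lambda(\beta^2)\,\lambda(v)^2}{\lambda_1\lambda_2\lambda_3\lambda_4}. \tag{8}$$
By (1), the signs of $\lambda_1,\lambda_2,\lambda_3,\lambda_4$ are $-,+,+,-$, so the denominator is positive. Since $\lambda$ annihilates affine functions, (5) yields
$$\lambda(\alpha^2)=\lambda_1(\alpha_1-\alpha_2)(\alpha_1-\alpha_3)+\lambda_4(\alpha_4-\alpha_2)(\alpha_4-\alpha_3)<0,$$
$$\lambda(\beta^2)=\lambda_3(\beta_3-\beta_4)(\beta_3-\beta_1)+\lambda_2(\beta_2-\beta_4)(\beta_2-\beta_1)>0.$$
Hence the right side of (8) is a positive definite form in $\lambda(u)$ and $\lambda(v)$.

Now sum (8) over $T$. Interior edges cancel, and the edges of $\gamma$ contribute zero. Therefore $\lambda(u)=\lambda(v)=0$ for every square of $T$. This means that $u$ and $v$ are affine functions of $(\alpha,\beta)$ on the four strips of each square.

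Two squares with a common side share three strips whose points $(\alpha,\beta)$ are not collinear, so they give the same affine functions. Since $T$ is connected and involves every strip, $u$ and $v$ are affine functions of $(\alpha,\beta)$ on the set of all strips.

The right side of (7) is thus a fixed multiple of $\{\alpha,\beta\}$. Any edge of $\gamma$ shows that the multiple is zero. Then (7) says that $F(\text{column},\text{row})$ takes equal values on any two adjacent cells of the grid. It vanishes on $\gamma$, so it vanishes on all cells. □

### 2.5 Proof of Proposition 2.3

In Cartesian coordinates, a grid near the square grid has lines $x=i+a_i+b_iy$ and $y=j+c_j+d_jx$ with small parameters. To first order, the defect $2(\ell_i-m_j)(o_{i,j})$ of a cell equals
$$(a_{i+1}-a_i)+(b_{i+1}-b_i)(j+\tfrac12)-(c_{j+1}-c_j)-(d_{j+1}-d_j)(i+\tfrac12).$$
So the image of the differential of the defects is the space $U$ of all functions $\phi_{i,j}=a'_i+b'_ij-c'_j-d'_ji$. Its dimension is $2M+2N-4$.

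Suppose that $\phi\in U$ vanishes on $\gamma$. We have $\Delta\phi_{i,j}=(b'_i-b'_{i-1})-(d'_j-d'_{j-1})$, so (4) gives $\sum_T(\Delta\phi)^2=0$. By $(*)$, $\Delta\phi=0$ everywhere, and $\phi$ is a function of $i$ plus a function of $j$. The cycle steps between every two adjacent columns and every two adjacent rows, so both functions are constant and $\phi=0$.

Restriction $U\to\mathbb R^\gamma$ is therefore injective, and it is bijective by the dimension count. Hence the defects of the cells of $\gamma$ define a submersion at the square grid, and they take arbitrary small values. By Theorem 2.1 their common zero set is the set of IC-nets. □

## 3 Checkerboard IC-nets

### 3.1 The boundary theorem

Fix $\delta\in\{0,1\}$ and call $\square_{i,j}$ *black* if $i+j\equiv\delta\pmod 2$. A grid is a *checkerboard IC-net* if all its black cells are circumscribed.

**Definition 3.1.** The *frame* of a grid consists of the columns $0,1,M-2,M-1$ and the rows $0,1,N-2,N-1$.

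If $M\le4$ or $N\le4$, the frame is the whole grid. So we assume $M,N\ge5$. The frame then contains $2M+2N-8$ black cells.

**Theorem 3.1.** *(i) If the black cells of the frame are circumscribed, the grid is a checkerboard IC-net.*

*(ii) For each black cell of the frame there is a grid in which this cell has no incircle, while all other black cells of the frame have one.*

For the $5\times5$ block with black corners, this derives the central circle from the other twelve.

### 3.2 Chords of the Blaschke cylinder

We work in the model used in [4]. Linear forms $g$ are now points of a three-dimensional affine space. Let $|g|$ be the Euclidean length of the gradient of $g$, and put $Z(g)=|g|^2-1$. The oriented lines
$$L_i=(-1)^i\ell_i,\qquad L'_j=(-1)^{j+\delta}m_j$$
lie on the cylinder $Z=0$. Columns and rows are represented by the *chords* $P_i=[L_i,L_{i+1}]$ and $Q_j=[L'_j,L'_{j+1}]$.

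Give column $i$ the sign $(-1)^i$ and row $j$ the sign $(-1)^{j+\delta}$. This divides the strips and their chords into two *classes*. A cell is black when its column and row are in the same class. In the class of sign $\varepsilon$, the chords have direction vectors $-\varepsilon s_i$ and $-\varepsilon t_j$. Since $|s_i|,|t_j|>0$, the polynomial $Z$ does not vanish identically on any chord.

By (1) and Cramer's rule, four forms $g,g',h,h'$ as in (1) satisfy exactly one linear relation up to scale, and it can be written as
$$ag-a'g'=bh-b'h'\qquad\text{with } a,a',b,b'>0. \tag{9}$$

**Lemma 3.2.** *A black cell $\square_{i,j}$ is circumscribed if and only if $P_i$ and $Q_j$ are coplanar. In that case they cross at a point $x_{i,j}$ interior to both. Different circumscribed cells of one class give different planes.*

*Proof.* Apply (9) to $\ell_i,\ell_{i+1},m_j,m_{j+1}$. The points $\ell_i,-\ell_{i+1},m_j,-m_{j+1}$ are coplanar exactly when $a+a'=b+b'$, and then (9) exhibits a common interior point of the chords. Evaluation of (9) at $o=o_{i,j}$ gives
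$$(a+a')\,\ell_i(o)=(b+b')\,m_j(o),$$
which proves the equivalence. The plane is $\{g:g(o)=\varepsilon\ell_i(o)\}$, and it determines the centre $o$. □

From now on the black cells of the frame are circumscribed. Each class has two frame columns $i_0<i_1$ and two frame rows $j_0<j_1$, which are its first and last ones. Every chord crosses the two frame chords of the other direction in its class. We call a class *concurrent* if all these crossing points coincide. By Lemma 3.2, all black cells of a concurrent class are circumscribed.

**Lemma 3.3.** *In a class that is not concurrent, the following hold, together with the same statements for rows and columns exchanged:*

*(i) $x_{i,j_1}-x_{i,j_0}=a_is_i$, where the $a_i$ are nonzero and have a common sign;*

*(ii) on each of $Q_{j_0}$ and $Q_{j_1}$, the crossing points are distinct and are arranged in the order of $i$;*

*(iii) the lines of the chords $P_i$ are pairwise skew.*

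*Proof.* Define $a_i$ by the equation in (i). For columns $i<k$ of the class write $x_{k,j_0}-x_{i,j_0}=b\,t_{j_0}$ and $x_{k,j_1}-x_{i,j_1}=b't_{j_1}$. Then
$$a_is_i-a_ks_k=b\,t_{j_0}-b't_{j_1}.$$
By (9), the four coefficients have the same sign, possibly zero. This sign is therefore independent of $i$ and $k$. The argument with rows and columns exchanged gives the same sign, as the case $(i,k)=(i_0,i_1)$ shows. If the sign is zero, the class is concurrent. Otherwise (i) and (ii) follow.

By (ii), a plane containing $P_i$ and $P_k$ would contain $Q_{j_0}$. This contradicts the last claim of Lemma 3.2 and proves (iii). □

### 3.3 Proof of Theorem 3.1

(i) If both classes are concurrent, we are done. Otherwise call them I and II, with I not concurrent. We shall find, for each class, a quadric containing all its chords.

*Quadrics through the frame.* Let $\mathcal Q$ be the space of polynomials of degree at most two that vanish at $L_1,L_{M-1},L'_1,L'_{N-1}$. It contains $Z$. Each frame chord has one of these four points as an endpoint.

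Parametrize each chord affinely by $\theta\in[0,1]$, in the direction of increasing index. Let $\theta_0,\theta_1\in(0,1)$ correspond to its crossings with the first and the last frame chord of the other direction in its class. Call a polynomial *adapted* to the chord if its restriction is a constant multiple of $(\theta-\theta_0)(\theta-\theta_1)$.

There is a subspace $\mathcal Q_{\rm II}\subset\mathcal Q$ of dimension at least two whose elements vanish on the frame chords of class II and are adapted to all chords of that class:

- If II is not concurrent, take the elements of $\mathcal Q$ vanishing at its four corner crossings $x_{i_a,j_b}$. This is a total of eight conditions on ten coefficients. Such a polynomial has three zeros on each frame chord of the class, so it vanishes there. It is then adapted to every chord of the class, since $\theta_0\ne\theta_1$.
- If II is concurrent at $x$, take the homogeneous quadratic polynomials in $g-x$ vanishing on its four frame chords. These are four conditions on six coefficients.

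For class I, let $e:\mathcal Q\to\mathbb R^4$ be evaluation at its corner crossings $x_{i_0,j_0},x_{i_1,j_0},x_{i_0,j_1},x_{i_1,j_1}$. As above, elements of $\ker e$ vanish on the frame chords of class I and are adapted to all its chords.

*Two linear functionals.* Put $c_1=1$. Define positive numbers $c_2,\dots,c_{M-1}$ by
$$c_{i+1}(1-\theta_0)(1-\theta_1)=c_i\,\theta_0\theta_1,$$
where $\theta_0,\theta_1$ belong to the chord $P_i$. For $1\le i\le M-2$ set
$$D_i(G)=c_{i+1}G(L_{i+1})-c_iG(L_i),$$
and let $\Lambda$ be the sum of those $D_i$ whose column is in class I.

Clearly $\Lambda(Z)=0$. If $G$ is adapted to $P_i$, then $D_i(G)=0$. Moreover, the sum of all the $D_i$ telescopes to zero on $\mathcal Q$. Hence $\Lambda$ also vanishes on $\mathcal Q_{\rm II}$.

Let column $i$ be in class I. The third divided difference of $G|_{P_i}$ at $0,\theta_0,\theta_1,1$ is zero, which gives
$$D_i(G)=\frac{c_i\theta_0\theta_1}{\theta_1-\theta_0}\left(\frac{G(x_{i,j_1})}{\theta_1(1-\theta_1)}-\frac{G(x_{i,j_0})}{\theta_0(1-\theta_0)}\right). \tag{10}$$
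By Lemma 3.3(i), the sign of $\theta_1-\theta_0$ does not depend on $i$.

On the frame chord $Q_{j_b}$, every $G\in\mathcal Q$ vanishes at one fixed endpoint. So it is an affine function times a fixed factor, $\theta$ or $1-\theta$. By Lemma 3.3(ii) and linear interpolation,
$$G(x_{i,j_b})=r\,G(x_{i_0,j_b})+r'\,G(x_{i_1,j_b}),$$
where $r,r'\ge0$ do not depend on $G$. Here $r>0$ unless $i=i_1$, and $r'>0$ unless $i=i_0$.

Since $M\ge5$, the sum defining $\Lambda$ contains an index different from $i_0$ and an index different from $i_1$. Substituting in (10), we find that $\Lambda(G)$ is a linear function of $e(G)$ whose coefficients have the signs
$$\pm(-,-,+,+).$$
The same construction for rows gives a functional $\Lambda'$ vanishing on $Z$ and on $\mathcal Q_{\rm II}$. It is a linear function of $e(G)$ with the signs
$$\pm(-,+,-,+).$$

*The two quadrics.* These two linear functions on $\mathbb R^4$ are independent. Therefore $e$ maps $\mathcal Q_{\rm II}\oplus\mathbb RZ$, of dimension at least three, into a space of dimension two. So there is a nonzero polynomial
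$$H_{\rm I}=H_{\rm II}+\kappa Z,\qquad H_{\rm I}\in\ker e,\quad H_{\rm II}\in\mathcal Q_{\rm II}.$$
Also $H_{\rm II}\ne0$, because $H_{\rm I}$ vanishes on a chord and $Z$ does not.

The polynomials $H_{\rm I}$ and $H_{\rm II}$ agree at all $L_i$ and $L'_j$, and they vanish at $L_1$ and $L'_1$. An adapted polynomial that vanishes at an endpoint of a chord vanishes on the whole chord. Induction along the two chains of chords shows that $H_{\rm I}$ vanishes on all chords of class I, and $H_{\rm II}$ on all chords of class II.

Finally, let $\square_{i,j}$ be a black cell outside the frame. We may assume that its class is not concurrent. The projective quadric of this class contains three pairwise skew lines $P_{i_0},P_i,P_{i_1}$. So it is nonsingular, and these lines belong to one ruling. The line $Q_j$ meets $P_{i_0}$ and hence belongs to the other ruling. Thus $P_i$ and $Q_j$ are coplanar, and $\square_{i,j}$ is circumscribed by Lemma 3.2.

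(ii) In the linearization of Section 2.5, the defects of the two classes involve disjoint sets of the independent differences $a_{i+1}-a_i,\dots,d_{j+1}-d_j$. The black cells of one class form a rectangular array whose boundary cycle consists of its frame cells. The linear argument of Section 2.5 applies to each array. So the defects of all black frame cells define a submersion at the square grid, and they can be prescribed independently. □

## 4 IC-nets in other geometries

Realize the sphere and the hyperbolic plane in $\mathbb R^3$ as the unit sphere and a sheet of the unit hyperboloid. A convex quadrilateral spans a pointed convex cone with four edges, so the coordinates of Section 2.2 are again available. Normalize lines by $|g|^2=1$, where in the standard coordinates $|g|^2=g_1^2+g_2^2+g_3^2$ or $g_1^2+g_2^2-g_3^2$, respectively. Then $g(o)$ is the sine, or the hyperbolic sine, of the signed distance from $o$ to the line.

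*On Section 2.* The proof of Theorem 2.1 uses the metric only through the criterion $\ell_i(o_{i,j})=m_j(o_{i,j})$, which remains valid. So Theorem 2.1 holds in both geometries. It also holds in any normed plane, where circles are homothetic copies of the unit circle and tangent lines are supporting lines. There one normalizes the linear parts of $\ell_i$ and $m_j$ in the dual norm, so that they are again signed distances.

*On Section 3.* The proof of Theorem 3.1(i) uses two further facts: $Z=|g|^2-1$ is quadratic, and $|s_i|^2,|t_j|^2>0$. The second holds because $s_i$ and $t_j$ define lines that meet $K$. Hence Theorem 3.1(i) holds on the sphere and in the hyperbolic plane.

## 5 Appendix. Proof of the four-point identity

The number $-\lambda(\phi)$ is the $4\times4$ determinant with columns $\phi,1,\alpha,\beta$. This gives the first claim of Lemma 2.6.

Put $\mu_k=(-1)^k\{\phi,\xi\}_k$. Then $\sum\mu_k=\sum\lambda_k=0$. Adding an affine function of $(\alpha,\beta)$ to $\phi$ changes $\mu$ by a multiple of $\lambda$, so it changes neither side of (6). By this and homogeneity we may assume $\phi=(0,0,0,1)$. The left side of (6) is then
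$$\frac{(\xi_2-\xi_3)^2}{\lambda_1}+\frac{(\xi_1-\xi_3)^2}{\lambda_2}+\frac{(\xi_1-\xi_2)^2}{\lambda_3}
=\frac{\left(\sum'\lambda_k\right)\left(\sum'\lambda_k\xi_k^2\right)-\left(\sum'\lambda_k\xi_k\right)^2}{\lambda_1\lambda_2\lambda_3},$$
where $\sum'$ runs over $k=1,2,3$. Since $\sum'\lambda_k=-\lambda_4$ and $\sum'\lambda_k\xi_k=-\lambda_4\xi_4$, the numerator equals $-\lambda_4\,\lambda(\xi^2)$. As $\lambda(\phi)=\lambda_4$, this is (6). □
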